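# A short proof of the asymptotic independence of the Frobenius and maximum covariance tests

Claude

*Autonomous unpublished manuscript*

## Abstract

Yu, Li and Xue proved that two statistics for testing equality of Gaussian covariance matrices, the Frobenius statistic of Li and Chen and the maximum statistic of Cai, Liu and Xia, are asymptotically independent under the null hypothesis. We give a short proof by noise sensitivity. Smooth bounded functions of the centred maximum have asymptotically no Hermite components of any fixed positive degree, while the Frobenius statistic is a polynomial of degree four. Besides the two earlier marginal limit theorems, the proof uses only the Hermite expansion and Bernstein's inequality. It also weakens the spectral assumption, and it applies to every polynomial statistic of bounded degree and bounded second moment.

## 1. Introduction

### 1.1 The theorem

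Let $X_1,\dots,X_{n_1},Y_1,\dots,Y_{n_2}$ be independent $N_p(0,\Sigma)$ vectors, where $\Sigma=(\sigma_{ij})$ has positive diagonal. Write $r_{ij}$ for the correlations and $\lambda_1\ge\dots\ge\lambda_p$ for the eigenvalues of $\Sigma$. Limits are taken as $n=n_1+n_2\to\infty$ and $p\to\infty$.

**The Frobenius statistic.** With $z^{\otimes2}=zz^\top$, put
$$
D_1=\tfrac12\big[(X_1-X_2)^{\otimes2}-(Y_1-Y_2)^{\otimes2}\big],\qquad
D_2=\tfrac12\big[(X_3-X_4)^{\otimes2}-(Y_3-Y_4)^{\otimes2}\big].
$$
Let $T$ be the average of $\operatorname{tr}(D_1D_2)$ over all reorderings of each sample. Expanding the trace gives exactly the statistic $T_{n_1,n_2}$ of Li and Chen [9, (2.1)–(2.3)], including its mean corrections. Put
$$\sigma_0=2(n_1^{-1}+n_2^{-1})\operatorname{tr}\Sigma^2,$$
and let $\hat\sigma_0$ be their estimator of $\sigma_0$. Any ratio-consistent estimator would do.

**The maximum statistic.** Let $\hat\sigma_{ij1}$ and $\hat\theta_{ij1}$ be the empirical mean and variance, with divisor $n_1$, of the numbers $(X_{ui}-\bar X_i)(X_{uj}-\bar X_j)$, $1\le u\le n_1$. Define $\hat\sigma_{ij2}$ and $\hat\theta_{ij2}$ likewise from the second sample. The statistic of Cai, Liu and Xia [4] is
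$$
M=\max_{i\le j}M_{ij},\qquad M_{ij}=\frac{(\hat\sigma_{ij1}-\hat\sigma_{ij2})^2}{\hat\theta_{ij1}/n_1+\hat\theta_{ij2}/n_2}.
$$
Put $c_p=4\log p-\log\log p$ and $G(x)=\exp\{-(8\pi)^{-1/2}e^{-x/2}\}$. We also write $G$ for the corresponding law.

**Assumptions.**

- **(A)** $n_1/n\to\gamma\in(0,1)$ and $\log p=o(n^{1/5})$.
- **(B)** There are $\alpha>0$ and $S\subset\{1,\dots,p\}$ with $|S|/p\to1$ such that, for $\delta=(\log p)^{-1-\alpha}$,
$$s:=\max_{i\in S}\#\{j:|r_{ij}|\ge\delta\}=o(p^\kappa)\quad\text{for every }\kappa>0.$$
Moreover, for some $r_0<1$, only $o(p)$ indices $i$ have $|r_{ij}|\ge r_0$ for some $j\ne i$.
- **(C)** $\lambda_1^2/\operatorname{tr}\Sigma^2\to0$.

**Theorem 1.** *Under (A), (B) and (C), for all $t,x\in\mathbb R$,*
$$
P\big(T/\hat\sigma_0\le t,\ M-c_p\le x\big)\longrightarrow\Phi(t)\,G(x).
$$

This contains the main theorem of Yu, Li and Xue [13, Theorem 1]. They assume (A) and (B), the latter being their Assumption 2 with $S=\Upsilon^c$. In place of (C) they assume the stronger condition
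$$
\sum_{i\le q}\lambda_i^2\Big/\operatorname{tr}\Sigma^2\to0\quad\text{for every }q=O(\log p).\tag{1}
$$
We follow the numbering of the arXiv version of [13]. The journal version also has results for non-Gaussian data, which we do not address.

### 1.2 Previous proofs

The proof in [13, §4.2] first replaces $T$ by its leading part. It then expands the event $\{M>c_p+x\}$ by Bonferroni's inequalities. For each collection of exceedances, it regresses out the coordinates involved and proves a central limit theorem for the resulting decorrelated statistic. To sum the errors over all collections, it develops a new exponential inequality for two-sample degenerate U-statistics.

The same scheme is used for related problems by Li and Xue [8], Feng, Jiang, Li and Liu [6], and Heiny and Kleemann [7]. The most streamlined form we know is the recent one of Shi [11]. It reduces independence to two model-specific tasks, each needed at every order $k$. One must bound the sum of the $k$-fold exceedance probabilities. One must also construct, for each $k$-tuple of exceedances, an independent proxy for $T$ that remains accurate on that rare event.

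Malliavin–Stein bounds, as in Tudor [12], give another general approach to asymptotic independence. They require an estimate of a mixed term involving the derivatives of both statistics.

### 1.3 What is new

Our proof needs no inclusion–exclusion, no proxy statistic and no exponential inequality for U-statistics. The two statistics meet only in one application of Cauchy–Schwarz. The main estimate is a union bound over *pairs* of entries, and it does not involve $T$. Apart from its marginal law, we use only the degree and the second moment of $T$.

The argument therefore proves more. Write the pooled observations as $\Sigma^{1/2}\xi_1,\dots,\Sigma^{1/2}\xi_n$, where $\xi=(\xi_1,\dots,\xi_n)$ is standard Gaussian in $\mathbb R^{np}$.

**Theorem 2.** *Assume (A) and (B). Let $W=W_n(\xi)$ be locally Lipschitz, with $E|\nabla W|^2=O(1)$, and suppose that $W$ converges in distribution to a law $\mu$. Then*
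$$(W,\ M-c_p)\Rightarrow\mu\otimes G.$$

The principle that noise-sensitive and noise-stable functions are asymptotically uncorrelated is due to Benjamini, Kalai and Schramm [1]. The quantity $B(f)$ below, and the idea of comparing the locations of a maximum before and after a perturbation, come from Chatterjee [5]. Separating strongly from weakly correlated pairs goes back to Berman [2]. We have not seen these ideas used to prove independence of sum-type and maximum-type tests.

## 2. Results that we quote

Throughout, $C$ denotes a constant independent of $n$ and $p$, and $n$ and $p$ are large.

**The marginal limits.** Both results predate [13] and are used there. Each concerns only one of the two statistics.

- **(LC)** [9, Theorems 1 and 2]. Under (A) and (C), $T/\sigma_0\Rightarrow N(0,1)$ and $\hat\sigma_0/\sigma_0\to1$ in probability.
- **(CLX)** [4, Theorem 1]. Under (A) and (B), $M-c_p\Rightarrow G$.

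The moment and tail conditions of both papers hold for Gaussian data. The spectral condition of [9] is $\operatorname{tr}\Sigma^4=o((\operatorname{tr}\Sigma^2)^2)$. It is equivalent to (C), because $\lambda_1^4\le\operatorname{tr}\Sigma^4\le\lambda_1^2\operatorname{tr}\Sigma^2$. Their further requirement $\operatorname{tr}\Sigma^2\to\infty$ can be arranged by multiplying the data by a scalar.

**Hermite expansion** [10, §§1.1, 1.2, 1.4]. Let $\xi^\circ$ be an independent copy of $\xi$, and put
$$\tilde\xi=\tfrac12\xi+\tfrac{\sqrt3}{2}\xi^\circ .$$
A tilde on any function of $\xi$ means that it is evaluated at $\tilde\xi$. Every square-integrable $f=f(\xi)$ has an orthogonal expansion $\sum_{k\ge0}f_k$ into Hermite components of degree $k$, and $E[f\tilde f]=\sum_k2^{-k}Ef_k^2$.

Call $f$ *regular* if it is locally Lipschitz and $f$ and $|\nabla f|$ are square-integrable. Then $\nabla f_k$ is the component of $\nabla f$ of degree $k-1$, and $E|\nabla f_k|^2=kEf_k^2$. Consequently
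$$
E|\nabla f|^2=\sum_{k\ge1}k\,Ef_k^2,\qquad
B(f):=E\big\langle\nabla f(\xi),\nabla f(\tilde\xi)\big\rangle=\sum_{k\ge1}k\,2^{1-k}Ef_k^2.\tag{2}
$$

**Bernstein's inequality** [3, §2.8]. Suppose that independent variables $\zeta_u$ satisfy $\sum_uE\zeta_u^2\le v$ and $\sum_uE|\zeta_u|^q\le\frac12q!\,v\beta^{q-2}$ for all integers $q\ge3$. Then, for $t>0$,
$$
P\Big(\sum_u(\zeta_u-E\zeta_u)\ge t\Big)\le\exp\Big(-\frac{t^2}{2(v+\beta t)}\Big).\tag{3}
$$
The second condition follows from the first if $|\zeta_u|\le\beta$. By a union bound and integration, the largest absolute value of $N\ge2$ such centred sums has expectation at most $C(\sqrt{v\log N}+\beta\log N)$.

## 3. The proof

### 3.1 A covariance inequality

**Lemma 3.** *For regular $f,g$ and every integer $K\ge1$,*
$$
\operatorname{Cov}(f,g)^2\le E|\nabla g|^2\,\Big(2^KB(f)+\frac{\operatorname{Var}f}{K}\Big).
$$

*Proof.* By orthogonality and Cauchy–Schwarz,
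$$
\operatorname{Cov}(f,g)^2=\Big(\sum_{k\ge1}Ef_kg_k\Big)^2\le\Big(\sum_{k\ge1}k\,Eg_k^2\Big)\Big(\sum_{k\ge1}\frac{Ef_k^2}{k}\Big).
$$
By (2), the first factor is $E|\nabla g|^2$, and the terms with $k\le K$ in the second factor sum to at most $2^KB(f)$. The remaining terms sum to at most $\operatorname{Var}(f)/K$. ∎

Our aim is thus to show that $B(f)\to0$ when $f$ is a test function of the maximum.

### 3.2 Removing the studentization

This step is routine, and a version of it appears in [4].

Let $x_{ui}$ be coordinate $i$ of pooled observation $u$, divided by $\sqrt{\sigma_{ii}}$. Then $x_{ui}=\langle\omega_i,\xi_u\rangle$ for unit vectors $\omega_i$ with $\langle\omega_i,\omega_j\rangle=r_{ij}$.

Put $\nu=(n_1^{-1}+n_2^{-1})^{-1/2}$. Set $w_u=\nu/n_1$ on the first sample and $w_u=-\nu/n_2$ on the second, so that
$$\sum_uw_u=0,\qquad\sum_uw_u^2=1,\qquad\max_u|w_u|\le C/\sqrt n.$$
For an entry $a=(i,j)$ with $i\le j$, define
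$$
\theta_a=\operatorname{Var}(x_{ui}x_{uj})=1+r_{ij}^2,\qquad Z_a=\theta_a^{-1/2}\sum_uw_u\,(x_{ui}x_{uj}-r_{ij}).
$$
Each $Z_a$ has mean $0$ and variance $1$.

One random variable will control all the sampling errors. Consider the monomials of degree at most four in the $2p$ variables $x_{u1},\dots,x_{up},\tilde x_{u1},\dots,\tilde x_{up}$. Let $\Delta$ be the largest absolute difference between the average of such a monomial over one of the two samples and its expectation. Put $L=\log(np)$, so that $L^5=o(n)$ by (A).

**Lemma 4.** *Under (A), $E\Delta\le C\sqrt{L/n}$, and $\max_a|M_a-Z_a^2|\to0$ in probability.*

*Proof.* There are at most $(2p+1)^4$ monomials. Each monomial $m$ is a product of at most four standard normal variables. Hence $Em^2\le C$ and
$$P(|m|>625L^2)\le4P\big(|N(0,1)|>5\sqrt L\big)\le8(np)^{-12}.$$
By Cauchy–Schwarz, $E|m|\mathbf 1\{|m|>625L^2\}\le C(np)^{-6}$. These tails together contribute at most $C/n$ to $E\Delta$. For the truncated monomials, use Bernstein's inequality with $v=C/n$ and $\beta=CL^2/n$. This gives
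$$E\Delta\le C\big(\sqrt{L/n}+L^3/n\big)\le C\sqrt{L/n}.$$

Since $M_a$ is unchanged by rescaling coordinates, we may compute it from the $x_{ui}$. For $\ell=1,2$, the estimator $\hat\theta_{a\ell}$ is a fixed polynomial in sample moments of degree at most four. Its value at the population moments, which are bounded, is $\theta_a$. So on $\{\Delta\le1\}$ we have, uniformly in $a$,
$$
\nu^2\Big(\frac{\hat\theta_{a1}}{n_1}+\frac{\hat\theta_{a2}}{n_2}\Big)=\theta_a+O(\Delta).
$$
The sample means are at most $\Delta$ in absolute value, so
$$
\nu(\hat\sigma_{a1}-\hat\sigma_{a2})=\sqrt{\theta_a}\,Z_a+O(\nu\Delta^2).
$$
Also $|Z_a|\le2\nu\Delta$, $1\le\theta_a\le2$ and $\nu^2\le n$. Thus, with probability tending to one, $\max_a|M_a-Z_a^2|\le Cn\Delta^3$. Finally, $n\Delta^3=O_P(L^{3/2}/\sqrt n)=o_P(1)$. ∎

### 3.3 The maximum is noise sensitive

From now on, entries $a=(i,j)$ and $b=(k,l)$ have all their indices in $S$. Put
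$$V=\max_aZ_a^2-c_p.$$

**Proposition 5.** *Under (A) and (B), $B(h(V))\to0$ for every $h\in C_c^\infty(\mathbb R)$.*

The gradient of $h(V)$ is a multiple of the gradient of the maximizing entry. We show that the maximizing entries for $\xi$ and $\tilde\xi$ are, with high probability, almost uncorrelated. The two gradients are then almost orthogonal.

*Proof.* The Gaussian fourth-moment formula and the identity $Ex_{ui}\tilde x_{uk}=r_{ik}/2$ give
$$
R_{ab}:=EZ_aZ_b=\frac{r_{ik}r_{jl}+r_{il}r_{jk}}{\sqrt{\theta_a\theta_b}}\in[-1,1],\qquad EZ_a\tilde Z_b=\frac{R_{ab}}4.\tag{4}
$$
Call the pair $(a,b)$ *close* if $|R_{ab}|>2\delta$. In that case either $|r_{ik}|$ and $|r_{jl}|$ both exceed $\delta$, or $|r_{il}|$ and $|r_{jk}|$ both do. By (B), there are at most $2p^2s^2=p^{2+o(1)}$ close pairs.

*Step 1: no close pair is large in both copies.* Put $\tau=\sqrt{3\log p}$. Let $\mathcal E$ be the event that $|Z_a|\ge\tau$ and $|\tilde Z_b|\ge\tau$ for some close pair $(a,b)$.

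For each choice of signs, $\pm Z_a\pm\tilde Z_b=\sum_uw_u\eta_u$ with i.i.d. centred $\eta_u$. By (4), this sum has variance at most $5/2$. Each $\eta_u$ is a signed sum of two centred products of two standard normals, so $E|\eta_u|^q\le8^qq!$. Therefore (3) applies with $v=5/2$ and $\beta=C/\sqrt n$:
$$
P(\pm Z_a\pm\tilde Z_b\ge2\tau)\le\exp\Big(-\frac{12\log p}{5+C\tau/\sqrt n}\Big)=p^{-12/5+o(1)}.
$$
Summing over the four choices of signs and over the close pairs gives
$$P(\mathcal E)\le p^{-2/5+o(1)}.\tag{5}$$

*Step 2: inner products of gradients.* We have $\nabla_{\xi_u}Z_a=\theta_a^{-1/2}w_u(x_{uj}\omega_i+x_{ui}\omega_j)$. Hence
$$
\big\langle\nabla Z_a(\xi),\nabla Z_b(\tilde\xi)\big\rangle
=\sum_uw_u^2\,\frac{r_{ik}x_{uj}\tilde x_{ul}+r_{il}x_{uj}\tilde x_{uk}+r_{jk}x_{ui}\tilde x_{ul}+r_{jl}x_{ui}\tilde x_{uk}}{\sqrt{\theta_a\theta_b}}.
$$
The expectation of the right side is $R_{ab}$. Summing with the weights $w_u^2$ takes a convex combination of the two sample averages. So, for all $a$ and $b$,
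$$
\big|\big\langle\nabla Z_a(\xi),\nabla Z_b(\tilde\xi)\big\rangle\big|\le|R_{ab}|+4\Delta.\tag{6}
$$

*Step 3: conclusion.* The function $f=h(V)$ is bounded and locally Lipschitz, and its gradient has polynomial growth, so it is regular. Let $a^*$ maximize $Z_a^2$ and let $b^*$ maximize $\tilde Z_b^2$, with ties broken in a fixed order. Two polynomials are either identical or different almost everywhere. Thus, almost surely,
$$\nabla f(\xi)=2h'(V)Z_{a^*}\nabla Z_{a^*}(\xi),\qquad\nabla f(\tilde\xi)=2h'(\tilde V)\tilde Z_{b^*}\nabla Z_{b^*}(\tilde\xi).$$

Suppose that both gradients are nonzero. Since $h$ has compact support and $c_p\sim4\log p$, both $Z_{a^*}^2$ and $\tilde Z_{b^*}^2$ lie in $[3\log p,\,5\log p]$. Then either $(a^*,b^*)$ is not close or $\mathcal E$ occurs, so $|R_{a^*b^*}|\le2\delta+\mathbf 1_{\mathcal E}$. By (6), we have in all cases
$$
\big|\big\langle\nabla f(\xi),\nabla f(\tilde\xi)\big\rangle\big|\le20\|h'\|_\infty^2\,(\log p)\,\big(2\delta+\mathbf 1_{\mathcal E}+4\Delta\big).
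$$
Take expectations and use (5) and Lemma 4:
$$
0\le B(f)\le C\Big((\log p)^{-\alpha}+p^{-2/5+o(1)}+L^{3/2}/\sqrt n\Big)\longrightarrow0.\qquad∎
$$

### 3.4 Proof of Theorem 2

Let $M_S$ be the maximum of $M_{ij}$ over $i\le j$ in $S$. The subvectors indexed by $S$ again satisfy (A) and (B), since $|S|\sim p$ and $(\log|S|)^{-1-\alpha}\ge\delta$. Also $c_{|S|}-c_p\to0$. So (CLX) gives $M_S-c_p\Rightarrow G$. By Lemma 4, $M_S-c_p=V+o_P(1)$, and hence $V\Rightarrow G$.

Fix $\varphi,h\in C_c^\infty(\mathbb R)$. Then $E|\nabla\varphi(W)|^2\le\|\varphi'\|_\infty^2E|\nabla W|^2\le C$. By Lemma 3 and Proposition 5,
$$
\limsup\ \operatorname{Cov}\big(h(V),\varphi(W)\big)^2\le C/K\quad\text{for every }K,
$$
so this covariance tends to zero. The pair $(W,V)$ is tight, and every subsequential limit therefore integrates $\varphi\otimes h$ as $\mu\otimes G$ does. Hence $(W,V)\Rightarrow\mu\otimes G$, and the same holds for $(W,M_S-c_p)$.

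Finally, $\{M\le c_p+x\}\subset\{M_S\le c_p+x\}$, and both events have probability tending to $G(x)$. Their difference has probability $o(1)$, so we may replace $M_S$ by $M$. ∎

### 3.5 Proof of Theorem 1

We first check that $ET^2\le C\sigma_0^2$, by the usual counting argument for U-statistics. Recall that $T$ is an average of terms $\operatorname{tr}(D_1D_2)$, where $D_1$ and $D_2$ are centred and are built from disjoint sets of observations.

Each term has conditional mean zero given any single observation. So two terms that share at most one observation are uncorrelated. The proportion of pairs of terms that share two or more observations is $O(n^{-2})$.

Each term is also a signed sum of four variables of the form $\langle U,U'\rangle^2$, with $U$ and $U'$ independent $N_p(0,\Sigma)$ vectors, and
$$E\langle U,U'\rangle^4=3(\operatorname{tr}\Sigma^2)^2+6\operatorname{tr}\Sigma^4\le9(\operatorname{tr}\Sigma^2)^2.$$
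Thus $ET^2\le Cn^{-2}(\operatorname{tr}\Sigma^2)^2\le C\sigma_0^2$.

Now $W=T/\sigma_0$ is a polynomial of degree four in $\xi$. By (2),
$$E|\nabla W|^2\le4\,EW^2\le C.\tag{7}$$
By (LC), $W\Rightarrow N(0,1)$ and $\hat\sigma_0/\sigma_0\to1$ in probability. Theorem 2 and Slutsky's lemma complete the proof. ∎

## 4. Consequences

**Fisher's test.** By Theorem 1, the p-values $p_T=1-\Phi(T/\hat\sigma_0)$ and $p_M=1-G(M-c_p)$ converge jointly to independent uniform variables. Hence $-2\log p_T-2\log p_M\Rightarrow\chi_4^2$. This is the size theorem [13, Theorem 2], now under (C).

**Condition (C) is strictly weaker than (1).** Let $\Sigma$ be diagonal, with $q=\lceil\log p\rceil$ entries equal to $p$ and the others equal to $1$. Then (B) holds and $\lambda_1^2/\operatorname{tr}\Sigma^2\sim1/q\to0$, but the ratio in (1) tends to $1$.

**Independence needs no spectral condition beyond (B).** The bound (7) does not use (C). Under (A) and (B) alone, the pair $(T/\sigma_0,\,M-c_p)$ is therefore tight, and by Theorem 2 each of its subsequential limits is a product measure. Condition (C) serves only to invoke (LC).

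**Other statistics.** If $W$ is a polynomial in the data of degree at most $d$, then (2) gives $E|\nabla W|^2\le d\operatorname{Var}W$. So Theorem 2 applies to every polynomial statistic of bounded degree and bounded variance that has a limit law.
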